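\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Forcing trees and vertex-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forbidding an induced subgraph $H$ usually leaves infinitely many $k$-vertex-critical graphs. For $k\ge5$, we prove that it leaves finitely many if and only if $H$ is an induced subgraph of $P_4+\ell P_1$ for some $\ell$. This settles the case left open by Cameron, Ho\`ang, and Sawada. More generally, we characterize the hereditary classes in which every list coloring problem has finitely many minimal obstructions. When such a class is given by finitely many forbidden graphs, an algorithm finds these obstructions.
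\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A graph is \emph{$k$-vertex-critical} if its chromatic number is $k$ and the deletion of any vertex lowers it. For example, the $3$-vertex-critical graphs are the odd cycles. All of our graphs are finite and simple. We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$. Otherwise $G$ is \emph{$H$-free}, and it is $(H_1,H_2)$-free if it is both $H_1$-free and $H_2$-free. A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. We write $P_n$ for the path on $n$ vertices, $+$ for disjoint union, and $\ell H$ for the union of $\ell$ disjoint copies of $H$.

A graph cannot be colored with $k-1$ colors precisely when it contains a $k$-vertex-critical graph. If a hereditary class has only finitely many of these, then every failure of colorability in the class has a certificate of bounded size. The basic problem is to decide for which $H$ this happens in the $H$-free graphs.

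Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{cgsz} solved this problem for $k=4$: the graph $H$ must be contained in $P_6$, $2P_3$, or some $P_4+\ell P_1$. For $k\ge5$, the constructions of Ho\`ang, Moore, Recoskie, Sawada, and Vatshelle~\cite{hmrsv} rule out the first two. Cameron, Ho\`ang, and Sawada~\cite{chs} proved finiteness for $P_2+\ell P_1$ and left $P_4+\ell P_1$ as the case to be decided. Finiteness has since been proved for $P_3+\ell P_1$ by Abuadas, Cameron, Ho\`ang, and Sawada~\cite{achs}, and by Beaton and Cameron~\cite{bc} for $P_4+P_1$ when a graph on four vertices is forbidden as well. We know of no earlier proof for all $k$, even when $\ell=1$.

A parallel line of work concerns $(P_5,H)$-free graphs. K.~Cameron, Goedgebeur, Huang, and Shi~\cite{cghs} dealt with the graphs $H$ on four vertices and asked about those on five. These have been attacked one at a time.\footnote{See, for instance, Dhaliwal, Hamel, Ho\`ang, Maffray, McConnell, and Panait~\cite{house} for the complement of $P_5$; Cai, Goedgebeur, and Huang~\cite{cgh} for the gem; and Huang, Li, and Xia~\cite{bull} for the bull with $k=5$. We also recall preprints from 2026 in which Jooken treats the chair and the cricket, and Beaton and Cameron treat bipartite $H$ and further subclasses of the $(P_4+\ell P_1)$-free graphs. We have not been able to check these. We claim no priority for the cases they cover, and nothing below depends on them.}

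The negative halves of both problems come from known constructions, which we review first. Call $H$ \emph{co-unit-interval} if there is a map $p:V(H)\to\mathbb{R}$ such that $u$ and $v$ are adjacent exactly when $|p(u)-p(v)|>1$. These are the complements of the unit interval graphs. The graph $2P_2$ is not among them: given edges $ab$ and $cd$ with $p(a)<p(b)$, $p(c)<p(d)$, and $p(a)\le p(c)$, the vertices $a$ and $d$ must be adjacent. We also need a classical theorem.

\begin{theorem}[Erd\H{o}s~\cite{erdos}]\label{girth}
For all $k$ and $g$ there is a graph of chromatic number at least $k$ with no cycle of length at most $g$.
\end{theorem}

\begin{proposition}[cf.~\cite{cameronhoang,chs,cgsz,hmrsv}]\label{infinite}
Let $k\ge5$.
\begin{enumerate}
\item[(a)] If $H$ is not co-unit-interval and has fewer than $k$ vertices, then there are infinitely many $k$-vertex-critical $(P_5,H)$-free graphs.
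\item[(b)] If $H$ is not contained in $P_4+\ell P_1$ for any $\ell$, then there are infinitely many $k$-vertex-critical $H$-free graphs.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $r=k-1$. For $q\ge1$, arrange the residues modulo $rq+1$ around a circle, and let $G_q$ join two residues when their circular distance is at least $q$. An independent set containing $0$ lies in $\{-(q-1),\dots,q-1\}$ and has at most one member of each pair $\{i,i-q\}$, so it has size at most $q$. Hence $G_q$ is not $r$-colorable. Deleting a vertex leaves $r$ independent arcs of $q$ vertices each, so $G_q$ is $k$-vertex-critical.

Any set of at most $r$ vertices leaves a gap of length greater than $q$ on the circle. Cutting the circle in that gap shows that the set induces a co-unit-interval graph. Thus $G_q$ is $2P_2$-free, hence $P_5$-free, and it avoids every $H$ as in (a).

A graph $H$ as in (b) contains $2P_2$, the claw $K_{1,3}$, or a cycle. In the first case the graphs $G_q$ suffice. In the second, join two residues modulo $rq+1$ when their circular distance is less than $r$. Independent sets again have size at most $q$, and after deleting $0$ we may color $1,\dots,rq$ by their residues modulo $r$. These graphs are therefore $k$-vertex-critical, and they are claw-free because every neighborhood is a union of two cliques. In the third case, take $g\ge|V(H)|$ in Theorem~\ref{girth} and pass to a $k$-vertex-critical induced subgraph. It is $H$-free and has more than $g$ vertices.
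\end{proof}

Our main result, Theorem~\ref{main}, is the converse of (b): for all $k$ and $\ell$ there are only finitely many $k$-vertex-critical $(P_4+\ell P_1)$-free graphs. The same holds for the minimal obstructions to list coloring and to list homomorphism. Theorem~\ref{p5main} solves the second problem for every $K_4$-free graph $H$, of any size. Both rest on Theorem~\ref{char}, which shows that in any hereditary class, large obstructions to list coloring have a single source.

The plan is borrowed from Vatter's work on generating trees for pattern-avoiding permutations~\cite{vatter}. He proves that every long permutation in his setting has an entry whose deletion does not change its tree of descendants. The tree has degrees at most some $\Delta$ and only needs to be examined to some fixed height $d$. That leaves at most $1+\Delta+\cdots+\Delta^d$ nodes, each of which can make only boundedly many entries indispensable. We apply this count to a tree of partial colorings. For permutations the bound on the height comes from the forbidden patterns, and the bound on the degrees takes a Ramsey-type theorem. For colorings the degrees are bounded by the number of colors, and Ramsey's theorem is needed for the height.

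Section~\ref{trees} constructs the tree and proves the characterization. Section~\ref{alg} turns it into an algorithm, and Section~\ref{proof} bounds the height in the classes that interest us.

\section{Reducible vertices \& forcing paths}\label{trees}

Consider an attempt to color a long odd cycle with two colors. Either choice at the first vertex forces the color of a neighbor, which forces the next, and the contradiction appears only at the far end of this chain. With more colors nothing need be forced, but we can try every available color in turn. We will see that a large critical graph always has a long chain of this kind.

Since coloring a vertex restricts its neighbors, it is natural to work with lists. A \emph{palette} is a graph $\Gamma$, whose vertices we call colors, and $N(c)$ denotes the neighborhood of the color $c$ in $\Gamma$. An \emph{instance} $(G,L)$ consists of a graph $G$ and a list $L(v)\subseteq V(\Gamma)$ for each vertex $v$. A \emph{coloring} gives every vertex a color from its list so that adjacent vertices receive adjacent colors. Ordinary list coloring with $k$ colors is the case $\Gamma=K_k$.

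A vertex $v$ of an uncolorable instance is \emph{reducible} if $(G-v,L)$ is also uncolorable. An \emph{obstruction} is an uncolorable instance without reducible vertices. Every uncolorable instance contains one. The $(k+1)$-vertex-critical graphs are the obstructions for $K_k$ in which all lists are full.

For a vertex $u$ and a color $c\in L(u)$, define lists on $G-u$ by
$$
L^{u,c}(v)=\begin{cases}L(v)\cap N(c)&\text{if $v$ is adjacent to $u$,}\\ L(v)&\text{otherwise.}\end{cases}
$$
If $(G,L)$ is uncolorable then so is $(G-u,L^{u,c})$.

\begin{lemma}\label{branch}
Let $u$ be a vertex of the obstruction $(G,L)$. For each $c\in L(u)$, let $G_c$ be an induced subgraph of $G-u$ such that $(G_c,L^{u,c})$ is an obstruction. Then
\begin{enumerate}
\item[(a)] each $G_c$ has a vertex $u_c$, adjacent to $u$, with $L(u_c)\not\subseteq N(c)$, and
\item[(b)] every vertex of $G-u$ lies in some $G_c$.
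\end{enumerate}
\end{lemma}
\begin{proof}
If (a) failed then $L^{u,c}$ and $L$ would agree on $G_c$. Thus $(G_c,L)$ would be uncolorable, and $u$ would be reducible in $(G,L)$.

For (b), let $W$ consist of $u$ and the vertices of all the $G_c$. A coloring of $(G[W],L)$ would give $u$ some color $c$ and then restrict to a coloring of $(G_c,L^{u,c})$. So there is no such coloring, and any vertex outside $W$ would be reducible.
\end{proof}

Lemma~\ref{branch} provides the succession rule for a generating tree, which we call a \emph{forcing tree} of $(G,L)$. Its labels are obstructions with one marked vertex:
$$
\begin{array}{ll}
\text{Root:}&(G,L,u)\text{ for any one vertex $u$,}\\
\text{Rule:}&(G,L,u)\leadsto(G_c,L^{u,c},u_c),\text{ one child for each $c\in L(u)$.}
\end{array}
$$
The graphs shrink along each branch, so the tree is finite. By Lemma~\ref{branch}(b) and induction, \emph{every vertex of $G$ is marked at some node}.

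We next describe the branches without reference to lists. A \emph{$k$-forcing path} of length $n$ in $G$ is a sequence of distinct vertices $u_1,\dots,u_n$, together with colors $c_1,\dots,c_n$ from a set of size $k$, such that
\begin{enumerate}
\item[(F1)] $u_i$ is adjacent to $u_{i+1}$ for all $i<n$,
\item[(F2)] if $i<j$ and $c_i=c_j$ then $u_i$ is not adjacent to $u_j$, and
\item[(F3)] if $i<j<n$ and $c_i=c_j$ then $u_i$ is not adjacent to $u_{j+1}$.
\end{enumerate}
Other chords are allowed. Any run of consecutive vertices, which we call a \emph{subpath}, is again a $k$-forcing path. This notion is adapted from the propagation paths that Chudnovsky, Goedgebeur, Schaudt, and Zhong~\cite{cgsz} used to bound obstructions whose lists have at most two colors. The forcing tree lets us handle lists of any size.

\begin{proposition}\label{reduce}
Suppose that $\Gamma$ has $k$ colors and that every $k$-forcing path in $G$ has length at most $d$. If $(G,L)$ is uncolorable and $G$ has more than $1+k+\cdots+k^d$ vertices, then $(G,L)$ has a reducible vertex.
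\end{proposition}
\begin{proof}
Suppose that $(G,L)$ is an obstruction, and consider a descending sequence of nodes
$$
(G_1,L_1,u_1),\dots,(G_{n+1},L_{n+1},u_{n+1})
$$
in a forcing tree, starting at the root. Let $c_i\in L_i(u_i)$ be the color that leads from the $i$th node to the next. We claim that $u_1,\dots,u_n$, with these colors, is a $k$-forcing path. The vertices are distinct because $G_{i+1}\subseteq G_i-u_i$, and (F1) follows from Lemma~\ref{branch}(a).

Now take $i<j\le n$ with $c_i=c_j=c$. Lists only shrink as we descend, so every neighbor $v$ of $u_i$ in $G_j$ satisfies $L_j(v)\subseteq N(c)$. The vertex $u_j$ does not satisfy this, since $c\in L_j(u_j)$ and $\Gamma$ has no loops. Neither does $u_{j+1}$, by Lemma~\ref{branch}(a). This proves (F2) and (F3).

The tree therefore has height at most $d$. Each node has at most $k$ children and marks one vertex, and all vertices are marked, so $G$ has at most $1+k+\cdots+k^d$ vertices.
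\end{proof}

Conversely, a forcing path is itself an obstruction once we allow more colors.

\begin{proposition}\label{converse}
The graph induced by a $k$-forcing path of length $n\ge2$ admits lists that make it an obstruction for the palette $K_{k^2}$.
\end{proposition}
\begin{proof}
We use ordered pairs of old colors as new colors. Set $\gamma_i=(c_i,c_{i+1})$ for $1\le i<n$, and assign the lists
$$
L(u_1)=\{\gamma_1\},\qquad L(u_i)=\{\gamma_{i-1},\gamma_i\}\text{ for }1<i<n,\qquad L(u_n)=\{\gamma_{n-1}\}.
$$
By induction a coloring must give $\gamma_i$ to $u_i$ for all $i<n$, which leaves nothing for $u_n$.

After deleting $u_m$, give $u_i$ the color $\gamma_i$ if $i<m$ and $\gamma_{i-1}$ if $i>m$. Suppose that $u_i$ and $u_j$ receive the same color, where $i<j$. If they lie on the same side of $u_m$ then $c_i=c_j$, and they are nonadjacent by (F2). Otherwise $i<j-1$ and $c_i=c_{j-1}$, and they are nonadjacent by (F3).
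\end{proof}

\begin{theorem}\label{char}
The following are equivalent for a hereditary class $\C$.
\begin{enumerate}
\item[(a)] For every $k$, the $k$-forcing paths in members of $\C$ have bounded length.
\item[(b)] For every palette, there are only finitely many obstructions $(G,L)$ with $G\in\C$.
\item[(c)] For every complete palette, there are only finitely many obstructions $(G,L)$ with $G\in\C$.
\end{enumerate}
When they hold, $\C$ has finitely many $k$-vertex-critical graphs for every $k$.
\end{theorem}
\begin{proof}
Proposition~\ref{reduce} shows that (a) implies (b), and (c) is a special case of (b). Since $\C$ is hereditary, Proposition~\ref{converse} shows that (c) implies (a). The last statement is (c) for full lists.
\end{proof}

\section{The algorithm}\label{alg}

Suppose that we are given a palette with $k$ colors and a finite set $\F$ of forbidden graphs. We maintain the set $S_n$ of colored graphs on $\{1,\dots,n\}$ that contain no member of $\F$ and in which $1,\dots,n$ is a $k$-forcing path. Deleting the last vertex of a member of $S_{n+1}$ gives a member of $S_n$. So we can compute $S_{n+1}$ by trying every color and every neighborhood for a new last vertex.

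If we reach a level with $S_{d+1}=\emptyset$, we stop and examine all instances on at most $1+k+\cdots+k^d$ vertices. By Proposition~\ref{reduce} this finds every obstruction in the class. By Theorem~\ref{char}, the procedure halts for all palettes if and only if all of these sets of obstructions are finite.

For a small example, take $k=2$ and $\F=\{P_4+P_1\}$. The colors on a $2$-forcing path must alternate, and then (F2) and (F3) say exactly that the path is induced. The path $P_5$ avoids $P_4+P_1$ while $P_6$ contains it, so the procedure stops with $d=5$. Every obstruction thus has at most $63$ vertices. Those with full lists are the triangle and the pentagon.

A finite set of obstructions also gives a certifying polynomial-time coloring algorithm. We search the input for an obstruction. If there is none, we replace the lists by singletons one at a time, always choosing a color that creates no obstruction. Polynomial-time list coloring of $(P_4+\ell P_1)$-free graphs with a fixed number of colors is due to Couturier, Golovach, Kratsch, and Paulusma~\cite{cgkp}. What Theorem~\ref{main} adds is a certificate of bounded size.

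\section{Proof of the main result}\label{proof}

We must now bound the lengths of forcing paths. The first step is to make their chords uniform.

An \emph{array} of width $w$ and height $h\ge2$ in a forcing path consists of $h$ disjoint subpaths
$$
x^t_1,\dots,x^t_w\qquad(t=1,\dots,h),
$$
called \emph{rows} and occurring along the path in the order of $t$, with two properties. The color of $x^t_i$ depends only on its \emph{column} $i$, and for $s<t$, whether $x^s_i$ is adjacent to $x^t_j$ depends only on the ordered pair $(i,j)$. We write $i\to j$ if these vertices are adjacent.

\begin{lemma}\label{array}
Given $k$, $w$, and $h$, every sufficiently long $k$-forcing path has an array of width $w$ and height $h$. In any array, $i\not\to i$ for all $i$, and $i\not\to i+1$ for all $i<w$.
\end{lemma}
\begin{proof}
Cut the path into subpaths of length $w$ and keep those with the most common sequence of colors. Label each pair of these by the pattern of edges from the earlier to the later. There are $2^{w^2}$ labels, so Ramsey's theorem gives the array.

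For $s<t$ the vertices $x^s_i$ and $x^t_i$ have the same color, and $x^t_{i+1}$ is the successor of $x^t_i$. The second statement is therefore (F2) and (F3).
\end{proof}

A word $i_1\cdots i_m$ in the columns, with $m\le h$, \emph{spells} the graph induced by $x^1_{i_1},\dots,x^m_{i_m}$. The letters in positions $s<t$ are adjacent in this graph precisely when $i_s\to i_t$.

A vertex outside a set $X$ is \emph{complete} to $X$ if it is adjacent to all of $X$, and \emph{mixed} on $X$ if it has both a neighbor and a nonneighbor there. Two disjoint sets are \emph{anticomplete} if no edge joins them. The next lemma is folklore.

\begin{lemma}\label{mixed}
Let $X$ and $Y$ be anticomplete sets, each inducing a nonempty connected subgraph of a $P_5$-free graph $G$. Then no vertex is mixed on both. If $G$ is connected, then some vertex is complete to $X$ or to $Y$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_r$ be the interior of a shortest path from $X$ to $Y$. If $v_1$ is mixed on $X$, then by connectivity there is an edge $xx'$ of $X$ with $v_1$ adjacent to $x$ but not to $x'$. If $v_r$ is mixed on $Y$, there is a similar edge $yy'$ of $Y$. These cannot both occur, since $x',x,v_1,\dots,v_r,y,y'$ would be an induced path on at least five vertices. The case $r=1$ gives the first statement. In general, $v_1$ is complete to $X$ or $v_r$ is complete to $Y$.
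\end{proof}

\begin{proposition}\label{p5}
Let $H$ be a $K_4$-free co-unit-interval graph. For every $k$, the $k$-forcing paths in $(P_5,H)$-free graphs have bounded length.
\end{proposition}
\begin{proof}
We show by induction on $r$ that there is a bound $d_r\ge1$ for those paths that induce a graph with no clique of size greater than $r$. By (F2), the case $r=k$ covers all of the paths. We may take $d_1=1$.

Let $r\ge2$ and $m=d_{r-1}+1$, and let $G$ be induced by one of the paths in question. Then
\begin{equation}\label{noanti}
\text{no two subpaths of length $m$ are anticomplete.}
\end{equation}
Indeed, $G$ is connected, so by Lemma~\ref{mixed} some vertex would be complete to one of the two subpaths. That subpath would have no clique of size $r$, contrary to the choice of $m$.

By Lemma~\ref{array}, it suffices to show that the path has no array of width $w=2m-1$ and height $\max(|V(H)|,5)$. Suppose that it has one. Call an index $i<w$ a \emph{break} if $i+1\to i$. Call two columns $i$ and $i'$ \emph{alike} if, for every column $j$,
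$$
i\to j\iff i'\to j\qquad\text{and}\qquad j\to i\iff j\to i'.
$$

We claim that $i$ and $i+1$ are alike whenever $i<w$ is not a break. By Lemma~\ref{array} there are then no arrows within $\{i,i+1\}$, so the edges $e^t=\{x^t_i,x^t_{i+1}\}$ are pairwise anticomplete. The vertex $x^3_j$ has the same adjacencies to $e^1$ as to $e^2$, so by Lemma~\ref{mixed} it is mixed on neither. This is the first equivalence. The second follows in the same way from $x^1_j$, $e^2$, and $e^3$.

There is no arrow between alike columns, because $i\not\to i$. Hence $m$ consecutive columns cannot all be alike, as two rows would then violate~\eqref{noanti}. It follows that there is a break among $1,\dots,m-1$ and another among $m,\dots,2m-2$. Choose breaks $a<b$ with no break between them, and name three columns
$$
A=a,\qquad B=a+1,\qquad C=b+1.
$$
The columns $B$ and $b$ are alike, so
$$
B\to A,\qquad A\not\to B,\qquad C\to B,\qquad B\not\to C.
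$$

If $C\not\to A$ then the word $BCABA$ spells a $P_5$, whose vertices in order occupy positions $3,1,5,4,2$. Thus $C\to A$. If now $A\not\to C$ then $BCACB$ spells a $P_5$, with positions $1,3,2,5,4$. Thus $A\to C$ as well.

We finish by spelling $H$. Let $p$ represent $H$ as a co-unit-interval graph. After shrinking $p$ slightly and then perturbing it, we may assume that no two of its values differ by an integer. Let $\alpha$ be the least value, and let $V_A$ be the set of vertices with values in $[\alpha,\alpha+1]$. Let $\beta$ be the least remaining value, and let $V_B$ correspond to $[\beta,\beta+1]$. Define $\gamma$ and $V_C$ in the same way. (If the vertices run out, the later sets are empty.) No vertex is left over, since it would form a $K_4$ with the vertices at $\alpha$, $\beta$, and $\gamma$. Each of the three sets is independent, and all edges between $V_A$ and $V_C$ are present because $\gamma>\alpha+2$.

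Define $\tau$ to be $p+1$ on $V_A$, $p$ on $V_B$, and $p-1$ on $V_C$, and list the vertices of $H$ in decreasing order of $\tau$. A vertex of $V_B$ is adjacent to a vertex of $V_A$ exactly when it comes earlier in this list. Likewise, a vertex of $V_C$ is adjacent to a vertex of $V_B$ exactly when it comes earlier. Replacing each vertex by the name of its set therefore gives a word that spells $H$, a contradiction.
\end{proof}

A \emph{chain graph} is a graph described by a word in two letters $A$ and $B$, with one vertex for each position and an edge whenever a $B$ precedes an $A$. Chain graphs are bipartite. They are also co-unit-interval: choose decreasing numbers $\tau$ in $(0,1)$ along the word, and let $p$ be $\tau$ on the $A$s and $\tau+1$ on the $B$s. The word $BABAB^\ell$ shows that $P_4+\ell P_1$ is a chain graph.

\begin{proposition}\label{chain}
Let $H$ be a chain graph. For all $k$ and $\ell$, the $k$-forcing paths in $(P_5+\ell P_1,H)$-free graphs have bounded length.
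\end{proposition}
\begin{proof}
Let $d$ be the bound given by Proposition~\ref{p5} for $(P_5,H)$-free graphs. We show that there is no array of width $d+1$ and height $\max(|V(H)|,\ell+3)$.

Suppose that there is one. If $j\to i$ but $i\not\to j$, then with $A=i$ and $B=j$ we could spell $H$. So the relation $\to$ is symmetric.

Assume that there is an arrow, and choose $i<j$ with $i\to j$ and $j-i$ as small as possible. By Lemma~\ref{array} we have $j\ge i+2$, and there is no arrow in either direction between $i+1$ and any of $i$, $i+1$, and $j$. It follows that
$$
x^1_{i+1},\quad x^1_i,\quad x^3_j,\quad x^2_i,\quad x^2_{i+1}
$$
is an induced path. The vertices $x^4_{i+1},\dots,x^{\ell+3}_{i+1}$ have no neighbors on this path or among themselves. This gives $P_5+\ell P_1$, a contradiction.

Hence there are no arrows, and the rows are pairwise anticomplete. The first row is then $P_5$-free, since a $P_5$ in it would combine with $x^2_1,\dots,x^{\ell+1}_1$ to give $P_5+\ell P_1$. But this row is also an $H$-free $k$-forcing path of length $d+1$, contrary to the choice of $d$.
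\end{proof}

\begin{theorem}\label{main}
Let $k\ge5$. There are finitely many $k$-vertex-critical $H$-free graphs if and only if $H$ is contained in $P_4+\ell P_1$ for some $\ell$. For such $H$, every palette has only finitely many $H$-free obstructions, and the algorithm of Section~\ref{alg} finds them.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{infinite}(b). If $H$ is contained in $P_4+\ell P_1$, then every $H$-free graph avoids both $P_5+\ell P_1$ and the chain graph $P_4+\ell P_1$. By Proposition~\ref{chain} the $H$-free graphs satisfy condition (a) of Theorem~\ref{char}, and the remaining claims follow.
\end{proof}

\begin{theorem}\label{p5main}
Let $H$ be $K_4$-free. There are finitely many $k$-vertex-critical $(P_5,H)$-free graphs for every $k$ if and only if $H$ is co-unit-interval.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{infinite}(a) with $k$ large. Sufficiency follows from Proposition~\ref{p5} and Theorem~\ref{char}.
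\end{proof}

The lists in Theorem~\ref{char} cannot be dropped. The bipartite graphs have arbitrarily long $2$-forcing paths, yet their only vertex-critical members are $K_1$ and $K_2$. For the $H$-free graphs, however, Theorem~\ref{main} shows that finiteness for a single $k\ge5$, without lists, already implies finiteness for every palette.

\section{Conclusion}\label{conclusion}

Theorem~\ref{p5main} reduces most of the five-vertex question of~\cite{cghs} to looking at a complement. The chart below gives several examples. In each row the complement is a unit interval graph, so there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs for every $k$.
$$
\begin{array}{l|l}
H&\text{complement of $H$}\\
\hline\hline
P_4+P_1&\text{gem}\\
C_4+P_1&\text{two triangles sharing a vertex}\\
\text{chair}&\text{kite}\\
\text{cricket}&\text{diamond}+P_1\\
\text{bull}&\text{bull}\\
\text{wheel }W_4&2P_2+P_1
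\end{array}
$$

Five graphs on five vertices contain $K_4$. Two of them contain $K_3+P_1$, which is not co-unit-interval, so they admit infinite families by Proposition~\ref{infinite}(a). For $K_5$ and $k=5$, the graphs $G_q$ with $q\ge2$ form an infinite family. Our results do not decide the other two, which are $K_5$ minus an edge and the complement of $P_3+2P_1$.

Two further questions remain. Proposition~\ref{converse} squares the number of colors, so Theorem~\ref{char} concerns all palettes at once. Is there an equally simple characterization for a single palette $K_k$? Finally, the algorithm of Section~\ref{alg} runs forever on a class with arbitrarily long $k$-forcing paths. Can this be detected in advance from $\F$ and $k$?

\end{document}
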